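\documentclass[12pt]{article}
\usepackage{amsmath, amsthm, amsfonts}
\renewcommand{\labelenumi}{(\arabic{enumi})}

\newcommand{\Th}[1]{Thm.~\ref{#1}}
\newcommand{\Lem}[1]{Lem.~\ref{#1}}
\newcommand{\Prop}[1]{Prop.~\ref{#1}}
\newcommand{\Sec}[1]{\S\ref{#1}}
\newcommand{\Naa}{\textbf{(AA)}}
\newcommand{\Nea}{\textbf{(EA)}}
\newcommand{\Nee}{\textbf{(EE)}}
\newcommand{\G}{{\mathcal G}}
\newcommand{\A}{{\mathcal A}}
\newcommand{\E}{{\mathcal E}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Z}{{\mathbb Z}}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem*{rem}{Remark}

\begin{document}

\title{Reversible Polynomial Automorphisms of the Plane:
Components, Dimensions and Limits}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
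A polynomial automorphism of the plane is reversible when another one
conjugates it to its inverse. G\'omez and Meiss found normal forms for these
maps and asked how large a set they form. We give an irredundant list of
normal forms, whose families are exactly the irreducible components of the
reversible locus in moduli space. From it we compute the dimension of the set
of reversible maps of any polydegree. We also show that a limit of reversible
maps is reversible unless the dynamical degree drops by a factor of at least
two, and that this factor is optimal.
\end{abstract}

\section{Introduction}

An invertible map $g$ is reversible if some change of coordinates $R$, called
a reversor, satisfies
\begin{equation}\label{eq:rev}
   R\,g\,R^{-1}=g^{-1}\;.
\end{equation}
The model is a mechanical system, which retraces its motion when its momenta
change sign; see \cite{Lamb98} for a survey. Here both $g$ and $R$ belong to
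the group $\G$ of polynomial automorphisms of $\C^2$. Friedland and Milnor
\cite{FM} showed that the dynamically nontrivial elements of $\G$ are
conjugate to compositions of generalized H\'enon maps. Among them, the
reversible ones are special. For example, a curve with infinitely many
periodic points must be fixed by an involution that reverses an iterate. This
was conjectured by Dujardin and Favre \cite{DF} and recently proved by
Gauthier and Zhang \cite{GZ}.

G\'omez and Meiss \cite{GM03} proved that a nontrivial map with an involutory
reversor is conjugate to a word
\begin{equation}\label{eq:word}
   r_0^{-1}\,(h_1^{-1}\cdots h_n^{-1})\,r_1\,(h_n\cdots h_1)\;,
\end{equation}
where the $h_i$ are H\'enon maps and each $r_j$ is an affine or an elementary
involution. They also proved that the coefficients are unique up to finitely
many choices. In \cite{GM04} they showed that every reversor has finite
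order, and extended \eqref{eq:word} to reversors of any order. Baake and
Roberts \cite{BR} obtained related normal forms and studied other fields.

These results produce families that cover the reversible maps. The families
overlap, however, and some are contained in others. Moreover, the
automorphisms of polydegree $d=(d_1,\dots,d_n)$ form a manifold of dimension
$\sum d_i+6$ \cite{FM,Furter}, and \cite[\S5]{GM03} asks for the
corresponding statement about the reversible ones. We know of no earlier
answer.

Our goal is to make the classification exact. \Th{thm:normal} gives a list of
normal forms, for reversors of all orders, from which no family can be
removed. These families are the irreducible components of the reversible
locus in the space of conjugacy classes, and we find their dimensions. That
normal forms of the shape \eqref{eq:word} exist is due to \cite{GM03,GM04};
what is new is the determination of the components. (For an analogous study
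of rational maps with symmetries, see \cite{MSW}.) \Th{thm:dim} then answers
the question of \cite{GM03} for every polydegree, cyclically reduced or not.

Finally, we consider limits in which the polydegree changes, so that the
normal form breaks down. Blanc \cite{Blanc} proved that each nontrivial
conjugacy class in the group of automorphisms of Jacobian one is closed. The
set of reversible maps is not closed, but \Th{thm:limit} shows that
reversibility survives as long as the limit keeps more than half of the
dynamical degree. It can be lost when exactly half is kept.

\section{Background}\label{sec:back}

Let $\A\subset\G$ be the affine group, let $\E$ be the group of elementary
maps $(x,y)\to(\alpha x+p(y),\beta y+\eta)$, and let $t(x,y)=(y,x)$. By
Jung's theorem, $\G$ is the free product of $\A$ and $\E$ amalgamated along
their intersection \cite{Jung,FM}. The {\em polydegree} of $g$ is the
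sequence of degrees of the elementary terms in a reduced word for $g$. We
write $\G[d]$ for the set of maps of polydegree $d$, and $|d|$ for the sum of
the entries of $d$. A map is {\em nontrivial} if it is not conjugate into
$\A\cup\E$. Equivalently, its {\em dynamical degree}
$\lambda(g)=\lim(\deg g^j)^{1/j}$ is at least $2$.

We use the tree of this amalgamated product \cite{Serre,Lamy}. Its
{\em affine} vertices $[P,Q]$ are the automorphisms $(P,Q)$ up to composition
on the left with $\A$. Its {\em elementary} vertices $[Q]$ are the components
of automorphisms up to $Q\to aQ+b$. The neighbors of $[P,Q]$ are the vertices
$[aP+bQ]$, and those of $[Q]$ are the vertices $[P+q(Q),Q]$ with
$q\in y^2\C[y]$. A path that passes through $[Q]$ from the neighbor $q$ to
the neighbor $q'$ makes a {\em turn} of size $\deg(q-q')$. The group $\G$
acts by composition on the right and preserves turns. The polydegree of $g$
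is the sequence of turns on the geodesic from $o=[x,y]$ to $o\,g$. A trivial
map fixes a vertex. A nontrivial map translates a unique line, its
{\em axis}.

A polynomial of degree $l$ is {\em centered} if it has no term of degree
$l-1$. A {\em chain} is a sequence $(x_i)_{i\in\Z}$ in $\C[x,y]$ such that
$(x_0,x_1)\in\G$ and
\begin{equation}\label{eq:chain}
   x_{i+1}+x_{i-1}=p_i(x_i)\;,
\end{equation}
where each $p_i$ is centered, of degree $l_i\ge2$. We denote the leading
coefficient of $p_i$ by $\kappa_i$. The H\'enon map $h_i(x,y)=(y,p_i(y)-x)$
carries $(x_{i-1},x_i)$ to $(x_i,x_{i+1})$. The vertices $[x_i]$ and
$[x_i,x_{i+1}]$ form a line with turns $l_i$.

A {\em scaling} is a sequence $\tau=(\tau_i)$ in $\C^*$ of period two. The
scalings form a torus $T\cong(\C^*)^2$. Given a scaling and a map
$\sigma(i)=\pm i+k$, the pair $(\sigma,\tau)$ sends a chain $(x_i)$ to the
chain $(\tau_i\,x_{\sigma(i)})$. These transformations form a group $\Gamma$,
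which also acts on the sequences $p=(p_i)$. The element $(\sigma,\tau)$ fixes
$p$ exactly when
\begin{equation}\label{eq:fix}
   p_i(\tau_i\,y)=\tau_{i+1}\,p_{\sigma(i)}(y)\quad\text{for all } i\;.
\end{equation}
In particular, a scaling that fixes $p$ satisfies
$\tau_{i+1}=\tau_i^{l_i}$. Its entries are therefore roots of unity, all of
the same order, and this order divides each $l_il_{i+1}-1$.

The next lemma is a version of the normal form of \cite[Thm.~2.6]{FM} that
treats both directions of time alike.

\begin{lem}\label{lem:chain}
Every line in the tree comes from a chain, which is unique up to $\Gamma$.
The stabilizer of the line in $\G$ is isomorphic to the stabilizer of $p$ in
$\Gamma$, where $f$ corresponds to $(\sigma,\tau)$ if
$x_i\circ f=\tau_i\,x_{\sigma(i)}$ for all $i$.
\end{lem}

\begin{proof}
Number the elementary vertices of the line in order and choose
representatives $x_i$. Then $(x_i,x_{i+1})\in\G$, and
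$x_{i+1}+\delta_i x_{i-1}=p_i(x_i)$ with $\delta_i\ne0$ and $\deg p_i\ge2$.
We may replace $x_i$ by $a_ix_i+b_i$. The conditions $\delta_i=1$ determine
all the $a_i$ from $a_0$ and $a_1$. Centering $p_i$ then determines $b_i$,
since $b_{i\pm1}$ affect only the constant term of $p_i$. This proves the
first claim.

If $f$ preserves the line, then $(x_i\circ f)$ is a chain for the same line
with the same $p$. So it equals $\theta x$ for a unique $\theta\in\Gamma$,
and $\theta$ fixes $p$. Conversely, if $\theta$ fixes $p$, the identities
$x_i\circ f=(\theta x)_i$ for $i=0,1$ define $f\in\G$, and \eqref{eq:chain}
extends them to all $i$. The actions of $\G$ and $\Gamma$ on chains commute,
so $f\to\theta$ is a homomorphism.
\end{proof}

We will identify $f$ with $(\sigma,\tau)$. A chain along the axis of a
nontrivial $g$ can be oriented so that $g=(i\to i+m,\gamma)$, with $m\ge1$
and $\gamma\in T$. The degrees then have period $m$. The sequence
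$l=(l_1,\dots,l_m)$, up to cyclic permutation, is the polydegree of the
conjugacy class, and $\lambda(g)=l_1\cdots l_m$.

Let $W_l$ be the set of pairs $w=(\gamma,p)$ that arise in this way. By
\eqref{eq:fix}, $w$ is determined by $\gamma$ and $p_1,\dots,p_m$, and these
are arbitrary. So $W_l$ is an affine variety of dimension $|l|+2$. The chain
with $(x_0,x_1)=(x,y)$ gives the representative
\[
   g_w=\operatorname{diag}(\gamma_0,\gamma_1)\,h_m\cdots h_1\;.
\]
By \Lem{lem:chain}, $g_w$ and $g_{w'}$ are conjugate if and only if $w$ and
$w'$ differ by a scaling and a shift of the indices. The torus $T$ acts with
finite stabilizers, so $W_l/T$ is a geometric quotient. A shift by $m$ acts
on $w$ as a scaling. Hence the shifts act on $W_l/T$ through the finite group
of {\em rotations} of $l$, that is, the residues $j$ modulo $m$ with
$l_{i+j}=l_i$ for all $i$. The quotient $M_l$ is the moduli space of
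conjugacy classes of polydegree $l$. It has dimension $|l|$.

\section{Reversing Symmetries}

A reversor of $g_w$ preserves the axis and reverses its direction. It is
therefore a reflection $(i\to2c-i,\rho)$ with {\em center} $c\in\frac12\Z$.
We first normalize the reversors, and then use them to list the normal forms.

\subsection{Pairs of Reversors}

A {\em mirror} of $l$ is a residue $k$ modulo $m$ such that $l_{k-i}=l_i$ for
all $i$. For each mirror, fix $c_0\in\frac12\Z$ with $2c_0\equiv k \pmod m$,
taking $c_0$ to be an integer when possible. Put $c_1=c_0+m/2$ and
$I=\Z\cap[c_0,c_1]$. Those of $c_0,c_1$ that are integers are the
{\em end sites}, and the other elements of $I$ are the {\em interior sites}.
Following \cite{GM03}, we say that the mirror has type \Naa, \Nea\ or \Nee\
when it has zero, one or two end sites. Type \Nea\ occurs exactly when $m$ is
odd. Let $\nu$ be the largest power of $2$ that divides
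\[
   \gcd_i\,(l_il_{i+1}-1)\ \text{ in type \Nee},\qquad
   \gcd_i\,(l_i-1)\ \text{ in the other types}.
\]
Thus $\nu\ge2$ if and only if every $l_i$ is odd.

For each divisor $N$ of $\nu$, let $Z_N$ be the group of scalings with
$\tau^N=1$ and $\tau_{i+1}=\tau_i^{l_i}$ for all $i$. Since
$l_il_{i+1}\equiv1\pmod N$, each entry $\tau_i$ identifies $Z_N$ with the
$N$-th roots of unity. In types \Naa\ and \Nea, the elements of $Z_N$ are
scalar, meaning that $\tau_0=\tau_1$. Fix a generator $z$ of $Z_N$. At each
end site $c$, fix a square root $\zeta_c$ of $z_c$, with $\zeta_c=1$ when
$N=1$.

A {\em label} $\Lambda$ consists of a mirror, a divisor $N$ of $\nu$, and a
sign $\epsilon_c$ at each end site. When $N\ge2$ and $c_0$ is an end site, we
require $\epsilon_{c_0}=+$. We write $\beta_c=\epsilon_c\zeta_c$.

The following proposition refines the standard factorization of a reversible
map into two maps with equal squares (see \cite[Fact~8]{BR}).

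\begin{prop}\label{prop:pair}
If $g=g_w$ is reversible, there are a label and reversors $R_0,R_1$ with
centers $c_0,c_1$ such that
\[
   g=R_0^{-1}R_1\;,\qquad R_0^2=R_1^2=z\;.
\]
The scaling $\rho$ of the reversor with center $c$ satisfies
\begin{equation}\label{eq:rho}
   \rho_c=\beta_c,\ \ \rho_{c+1}=\beta_c^{\,l_c}\quad\text{if } c\in\Z\;,
   \qquad \rho_0\rho_1=z_0\quad\text{if } c\notin\Z\;.
\end{equation}
If $g$ has an involutory reversor, we can take $N=1$.
\end{prop}

\begin{proof}
If $R$ is a reversor with center $c$, then $2c$ is a mirror by
\eqref{eq:fix}. The reversor $Rg^j$ has center $c+jm/2$, and it has the same
square as $R$, since $gRg=R$. So we may choose a reversor $R_0$ with center
$c_0$, and put $R_1=R_0g$.

The square of $(i\to2c-i,\rho)$ is the scaling $\rho^2$ if $c\in\Z$, and the
scalar $\rho_0\rho_1$ otherwise. Thus $R_0^2=R_1^2$ is a scaling that fixes
$p$. It has finite order, and it is scalar unless the type is \Nee. An odd
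power of $R_0$ is again a reversor with center $c_0$, so we may assume that
the order $N$ of $R_0^2$ is a power of $2$. The relations
$\tau_{i+1}=\tau_i^{l_i}$ then show that $N$ divides $\nu$ and that $R_0^2$
generates $Z_N$. Another odd power gives $R_0^2=z$.

At an end site, $\rho_c^2=z_c$, and \eqref{eq:fix} with $i=c$ gives
$\rho_{c+1}=\rho_c^{l_c}$. This proves \eqref{eq:rho}. Finally, if $N\ge2$,
then $z^{N/2}=-1$. So $R_0^{N+1}$ has square $z$ and scaling $-\rho$, and we
can arrange that $\epsilon_{c_0}=+$.
\end{proof}

\subsection{Normal Forms}

Fix a label $\Lambda$. At an interior site put $\mu_i=N$. At an end site let
$\mu_c$ be the order of $\beta_c$. This is $2N$, except that it is $1$ when
$N=1$ and $\epsilon_c=+$. The {\em admissible exponents} at $i\in I$ are
\[
   D_i=\{\,j:\ 0\le j\le l_i,\ \ j\ne l_i-1,\ \ j\equiv l_i \bmod \mu_i\,\}\;.
\]
Thus $\#D_i=l_i$ if $\mu_i=1$, and $\#D_i=\lfloor l_i/\mu_i\rfloor+1$
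otherwise.

Let $P_\Lambda$ be the variety whose points consist of
\begin{itemize}
\item for each $i\in I$, a polynomial $p_i$ of degree $l_i$ with exponents in
$D_i$;
\item for each center $c=j+\frac12$ that is not an integer, a number
$\alpha\in\C^*$, which gives $\rho_j=\alpha$ and $\rho_{j+1}=z_0/\alpha$.
\end{itemize}
It is the product of a torus and an affine space. By \eqref{eq:rho}, each of
its points determines reflections $R_0,R_1\in\Gamma$ with square $z$.

\begin{lem}\label{lem:extend}
For each point of $P_\Lambda$, the $p_i$, $i\in I$, extend uniquely to a
sequence $p$ fixed by $R_0$ and $R_1$. Together with $R_0^{-1}R_1$, this
sequence defines a point $w\in W_l$, and $R_0$ reverses $g_w$. The resulting
morphism $P_\Lambda\to W_l$ is finite.
\end{lem}

\begin{proof}
Let $\Delta=\langle R_0,R_1\rangle$, a group in which $z$ is central. The
quotient $\Delta/\langle z\rangle$ is generated by two involutions, and it
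maps onto the infinite dihedral group generated by the reflections of $\Z$ in
$c_0$ and $c_1$. This map is therefore an isomorphism. So $I$ is a
fundamental domain for $\Delta$ on $\Z$. The stabilizer of an interior site
is $\langle z\rangle$, and that of an end site $c_j$ is
$\langle R_j\rangle$. Consequently the $p_i$ extend, and do so uniquely, if
and only if each is invariant under the stabilizer of its site. By
\eqref{eq:fix}, this says that its exponents are congruent to $l_i$ modulo
$\mu_i$.

The element $R_0^{-1}R_1$ shifts the indices by $m$, and $R_0$ reverses it
because $R_0^2=R_1^2$. The coefficients of all the $p_i$ are regular
functions on $W_l$, and the $\kappa_i$ are units. At a center $j+\frac12$,
\eqref{eq:fix} gives
\begin{equation}\label{eq:alpha}
   \alpha^{\,l_j+1}=z_0\,\kappa_{j+1}/\kappa_j\;.
\end{equation}
Hence $\alpha^{\pm1}$ is integral over the coordinate ring of $W_l$, and the
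morphism is finite.
\end{proof}

Let $F_\Lambda\subset W_l$ be the image of $P_\Lambda$. It is invariant under
$T$, since conjugation by a scaling preserves \eqref{eq:rho}.

To write the maps in $F_\Lambda$ as words, shift the indices so that
$c_0\in\{0,\frac12\}$. The interior sites are then $1,\dots,n$, where
possibly $n=0$. Put $H=h_n\cdots h_1$ and
\[
   t_\alpha(x,y)=(\alpha y,\ z_0\,x/\alpha)\;,\qquad
   e_c(x,y)=\big(\beta_c^{\,l_c}(p_c(y)-x),\ \beta_c\,y\big)\;.
\]
Expressing $R_0$ in the coordinates $(x_0,x_1)$, and $R_1$ in the coordinates
$(x_n,x_{n+1})$, we obtain the normal forms
\begin{equation}\label{eq:forms}
\begin{aligned}
   \Naa&\qquad t_\alpha^{-1}\,H^{-1}\,t_{\alpha'}\,H\;,\\
   \Nea&\qquad (t\,e_0\,t)^{-1}\,H^{-1}\,t_\alpha\,H\;,\\
   \Nee&\qquad (t\,e_0\,t)^{-1}\,H^{-1}\,e_{n+1}\,H\;.
\end{aligned}
\end{equation}

We call a label {\em redundant} if all three of the following conditions
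hold: $2N$ divides $\nu$; every interior site has $l_i<N$; and every end site
has $\mu_c=2N$. For $N=1$, this means that there are no interior sites, all
degrees are odd and all signs are $-$. A label of type \Naa\ is never
redundant, because it has an interior site, and $l_i\equiv1\pmod N$ forces
$l_i>N$.

\begin{thm}\label{thm:normal}
Let $l$ be the polydegree of a nontrivial conjugacy class.
\begin{enumerate}
\item The map $g_w$ is reversible if and only if $w\in F_\Lambda$ for some
label. It has an involutory reversor if and only if the label can be chosen
with $N=1$.
\item Each $F_\Lambda$ is closed and irreducible. Its image in $M_l$ has
dimension
\[
   \sum_{i\in I}\#D_i\ -\ \#\{\text{end sites}\}\;.
\]
\item The families $F_\Lambda$ with $\Lambda$ not redundant are pairwise
distinct, and they are exactly the irreducible components of the reversible
locus in $W_l$. Their images are the components of the reversible locus in
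$M_l$. Two images coincide if and only if a rotation of $l$ carries one
family to the other.
\item In types \Nea\ and \Nee, the map $P_\Lambda\to F_\Lambda$ is bijective.
In type \Naa, its general fiber has one point if $N=1$, and two if $N\ge2$.
\end{enumerate}
\end{thm}

The proof is given in \Sec{sec:proof}. For a given mirror, the largest
dimension in (2) is attained when $N=1$ and all signs are $+$. It equals
\begin{equation}\label{eq:top}
   \tfrac12\Big(|l|+\sum_{\text{end sites } c}(l_c-2)\Big)\;.
\end{equation}
Table~\ref{tbl:count} counts the labels that are not redundant. If $l$ has no
nontrivial rotation, then it has at most one mirror, and the table gives the
number of components in $M_l$. For example, $M_{(3,5)}$ has dimension $8$,
and its reversible locus has five components, of dimensions $6,5,4,1,1$. The
last two have $N=2$.

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.25}
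\begin{tabular}{|c|c|c|}\hline
{\em Type} & {\em Semilength} $m$ & {\em Components for one mirror}\\ \hline\hline
\Naa & even & $v+1$\\ \hline
\Nea & $1$ & $2$\\ \hline
\Nea & odd, $\ge3$ & $v+2$\\ \hline
\Nee & $2$ & $4$ if $v=0$, and $5$ otherwise\\ \hline
\Nee & even, $\ge4$ & $4+2v'$\\ \hline
\end{tabular}
\caption{\label{tbl:count}Components of the reversible locus in $W_l$. Here
$\nu=2^v$, and $v'$ counts the divisors $N\ge2$ of $\nu$ such that $N=\nu$ or
$N<l_i$ for some interior site $i$.}
\end{table}

\begin{cor}
Suppose that $l$ has a mirror. There are reversible classes in $M_l$ without
an involutory reversor if and only if every $l_i$ is odd. They then form a
dense open subset of each component with $N\ge2$.
\end{cor}

\begin{proof}
If some $l_i$ is even, every label has $N=1$. Otherwise $\nu\ge2$, and a
label with $N=\nu$ is not redundant. The proof of (3) shows that a component
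with $N\ge2$ lies in none of the closed sets $F_{\Lambda'}$ with $N'=1$.
\end{proof}

\begin{rem}
A scaling makes $p_0$ and $p_1$ monic, and the scalings that keep them monic
form a group of order $l_0l_1-1$. Suppose that $l$ has no nontrivial
rotation. Then a general class in a component has a unique label, and at most
$2(l_0l_1-1)$ normal forms with this normalization, however long the word is.
With the normalization of \cite{GM03}, the remaining scalings are roots of
unity whose order grows like the product of the degrees in half of the word.
\end{rem}

\subsection{Dimensions and Limits}

A map in $\G[d]$ need not be cyclically reduced, so its conjugacy class can
have a polydegree different from $d$. Consider all ways of writing
\begin{equation}\label{eq:core}
   d=(u_j,\dots,u_1,\ d',\ u_1,\dots,u_j)\;,\qquad j\ge0\;,
\end{equation}
with $d'$ nonempty. A {\em core} of $d$ is a pair $(l,\chi)$ obtained from
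such a decomposition in one of two ways:
\begin{itemize}
\item[(i)] $l=d'$ and $\chi=2$;
\item[(ii)] $d'=(a,l_1,\dots,l_{m-1},b)$ with $m\ge1$, and
$l=(l_1,\dots,l_m)$, where $l_m\ge2$ is any integer such that at least two of
$a,b,l_m$ equal their maximum. In this case $\chi=\min(a,b,l_m)$.
\end{itemize}
There are finitely many cores. Below, the dimension of a set means that of
its Zariski closure.

\begin{thm}\label{thm:dim}
Let $d$ be a nonempty polydegree. Then $\G[d]$ contains a reversible map if
and only if some core of $d$ has a mirror. In that case, the set of
reversible maps in $\G[d]$ has dimension
\begin{equation}\label{eq:dim}
   6+\frac{|d|}{2}+\frac12\,\max\Big\{(\chi-2)+
   \sum_{\text{end sites } c}(l_c-2)\Big\}\;,
\end{equation}
where the maximum is over all cores $(l,\chi)$ and all mirrors of $l$. The
set of maps with an involutory reversor has the same dimension.
\end{thm}

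For example, if $d=(2,\dots,2)$ has $n$ entries, the reversible maps have
dimension $n+6$, while $\G[d]$ has dimension $2n+6$. If the entries of $d$
are distinct, the reversible maps have codimension $1$, $2$ or $3$ when $d$
has that many entries, and there are none when $d$ is longer.

In the last result, convergence means convergence of the coefficients.

\begin{thm}\label{thm:limit}
Let $g_1,g_2,\dots$ be nontrivial reversible automorphisms of bounded degree
that converge to a nontrivial automorphism $g_0$. If
$\lambda(g_j)<2\lambda(g_0)$ for all $j$, then $g_0$ is reversible. If, in
addition, the $g_j$ have involutory reversors, then so does $g_0$.

The bound is optimal: for every integer $L\ge3$, there is an irreversible map
of dynamical degree $L$ that is a limit of maps of degree and dynamical
degree $2L$ with involutory reversors.
\end{thm}

These two theorems are proved in \Sec{sec:dim} and \Sec{sec:limit}.

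\section{Proof of Theorem \ref{thm:normal}}\label{sec:proof}

\begin{proof}
Part (1) follows from \Prop{prop:pair} and \Lem{lem:extend}. Since
$P_\Lambda$ is irreducible and $P_\Lambda\to W_l$ is finite, $F_\Lambda$ is
closed and irreducible, of dimension $\sum\#D_i+2-\#\{\text{end sites}\}$.
The orbits of $T$ have dimension two, which gives (2).

For (3), we show that each redundant family lies in the union of the
nonredundant ones. We then show that $F_\Lambda\not\subset F_{\Lambda'}$
whenever $\Lambda$ is not redundant and $\Lambda'\ne\Lambda$. This identifies
the components in $W_l$. The statement for $M_l$ follows, since the families
are invariant under $T$ and $M_l$ is a finite quotient of $W_l/T$.

\medskip\noindent{\em Redundant labels.}
Let $\Lambda$ be redundant and $w\in F_\Lambda$. The type is not \Naa, so
$c_0$ is an end site. The polynomials at the interior sites are monomials,
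and those at the end sites have $\mu_c=2N$. Each $p_i$, $i\in\Z$, has the
same exponents as one of these. So all exponents of $p_i$ are congruent to
$l_i$ modulo $2N$, and $Z_{2N}$ fixes $p$.

This group also commutes with $g_w$, because either $m$ is even or its
elements are scalar. Choose $s\in Z_{2N}$ with $s_{c_0}=\beta_{c_0}$. By
\eqref{eq:rho}, the reversor $R_0s^{-1}$ has center $c_0$ and trivial
scaling. Hence $w$ belongs to a family with $N=1$ and $\epsilon_{c_0}=+$.
Such a family is not redundant.

\medskip\noindent{\em Different mirrors.}
Now let $\Lambda$ be nonredundant, and let $\Lambda'$ have another mirror.
Define
\[
   J_i=\kappa_{i-1}^{\,l_il_{i+1}-1}\ \kappa_i^{\,l_{i+1}-l_{i-1}}\
       \kappa_{i+1}^{\,1-l_il_{i-1}}\;.
\]
A scaling multiplies $\kappa_i$ by $\tau_{i+1}\tau_i^{-l_i}$, and
substitution shows that it leaves $J_i$ unchanged. Exchanging $i-1$ and $i+1$
inverts $J_i$. It follows that $J_{i+m}=J_i$, and that $J_{k-i}=1/J_i$
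whenever a reflection $(i\to k-i,\rho)$ fixes $p$.

Suppose that $\Lambda$ has interior sites, numbered $1,\dots,n$. The numbers
$\kappa_0,\dots,\kappa_{n+1}$ can be prescribed freely on $F_\Lambda$. Each
is either a coordinate on $P_\Lambda$ or can be adjusted by choosing $\alpha$
in \eqref{eq:alpha}. Choosing them in succession, we can arrange that
$J_i=i+1$ for $1\le i\le n$. Modulo $m$, the remaining indices are the mirror
images of these sites, where $J=\frac12,\dots,\frac1{n+1}$, and the end
sites, where $J=\pm1$. Only one index has $J=1/J_1$, so every reflection that
fixes $p$ has the mirror of $\Lambda$. This point is not in $F_{\Lambda'}$.

Suppose that there are no interior sites. Since $l$ has two mirrors, we have
$m=2$ and $l_0=l_1$, with $\Lambda$ of type \Nee\ and $\Lambda'$ of type
\Naa. On $F_{\Lambda'}$, the polynomials $p_0$ and $p_1$ have the same
exponents, and the Jacobian is $1$ by \eqref{eq:forms}. If $D_0$ or $D_1$ has
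more than one element, we can choose a point of $F_\Lambda$ where exactly one
of $p_0,p_1$ is a monomial. Otherwise $\mu_0,\mu_1>l_0$, so $N\ge2$. As
$\Lambda$ is not redundant, $N=\nu$, and $l_0^2-1$ is an odd multiple of $N$.
The Jacobian of $e_c$ is $-\beta_c^{\,l_0+1}$, the exponent $l_0+1$ is even,
and $\beta_{c_1}=\pm\beta_{c_0}^{\,l_0}$. Since $\beta_{c_0}$ has order $2N$,
the maps in $F_\Lambda$ have Jacobian
\[
   \beta_{c_0}^{\,l_0^2-1}=-1\;.
\]
In either case $F_\Lambda\not\subset F_{\Lambda'}$.

\medskip\noindent{\em The same mirror.}
Take a point of $P_\Lambda$ at which every admissible exponent occurs, and
let $w$ be its image. Suppose that $w$ also comes from a point of
$P_{\Lambda'}$, where $\Lambda'$ has the same mirror. Let $R_0$ and $R_0'$ be
the corresponding reversors with center $c_0$. Then $s=R_0^{-1}R_0'$ is a
scaling that fixes $p$ and commutes with $g_w$. We claim that $s\in Z_N$.
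There are three cases.

If $N=1$, then nonredundancy implies that some site has $\mu_i=1$ or has
$l_i$ even. At that site $p_i(0)\ne0$, so \eqref{eq:fix} gives $s_{i+1}=1$.
Hence $s=1$.

If $N\ge2$ and some interior site has $l_i\ge N$, then $p_i$ contains both
$y^{l_i}$ and $y^{l_i-N}$. Hence $s_i^N=1$, and $s\in Z_N$.

In the remaining case, $N=\nu$ and the type is not \Naa. Since $c_0$ is an
integer, $R_0$ commutes with every scaling, and therefore with $R_0'$. Both
reversors have order a power of $2$, so $s$ does too. The order of $s$
divides each $l_il_{i+1}-1$. In type \Nea, $s$ is scalar, because it commutes
with a shift by the odd number $m$; its order then divides each $l_i-1$. Thus
$s^\nu=1$, and the claim is proved.

Since $Z_N$ is generated by $R_0^2$, the claim says that $R_0'$ is an odd
power of $R_0$. So $N'=N$, and $R_0'^{\,2}=z$ gives $s^2=1$. Therefore either
$s=1$, or $N\ge2$ and $s=-1$. If $c_0$ is an end site, the second possibility
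is excluded by the condition $\epsilon_{c_0}=+$. Then the two pairs of
reversors coincide, and $\Lambda'=\Lambda$. In type \Naa\ there are no signs,
and again $\Lambda'=\Lambda$. This completes the proof of (3).

Finally, a point of $P_\Lambda$ over $w$ is determined by $R_0$, since
$R_1=R_0g_w$. When $c_0$ is an end site, the label determines $R_0$. In type
\Naa, the argument just given shows that for general $w$ the only choices are
$R_0$ and, when $N\ge2$, $R_0z^{N/2}$. This proves (4).
\end{proof}

\section{Proof of Theorem \ref{thm:dim}}\label{sec:dim}

\begin{proof}
Write a nontrivial map as $g=\varphi\,g_w\,\varphi^{-1}$, and let $(x_i)$ be
the chain of $g_w$. The choices of $(w,\varphi)$ correspond bijectively to
the chains $(x_i\circ\varphi^{-1})$ that $g$ shifts forward. The polydegree
of $g$ is the sequence of turns on the geodesic from the vertex
$V=o\,\varphi$ to $V g_w$. This geodesic runs from $V$ to the axis of $g_w$,
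follows the axis, and leaves it along the translate of its initial part.
Choose the indices so that the vertex of the axis nearest to $V$ is
$[x_0,x_1]$ or $[x_0]$. Then $g$ determines $(w,\varphi)$ up to the free
action of $T$.

We count the possible $V$. A path that enters $[P,Q]$ from $[P]$, and next
makes a turn of size $u$, arrives at
\[
   [\,Q+\xi P,\ P+q(Q+\xi P)\,]\;,\qquad
   \xi\in\C,\quad q\in y^2\C[y],\quad \deg q=u\;.
\]
Such a step has $u$ parameters. Once $V$ is known, $\varphi$ is determined by
an element of $\A$, which has six parameters.

Suppose first that the nearest vertex is $[x_0,x_1]$, and that the path from
it to $V$ has turns $u=(u_1,\dots,u_j)$. Its first step, if there is one,
must have $\xi\ne0$. The polydegree of $g$ is \eqref{eq:core} with $d'=l$,
which is a core of kind (i). There are $|u|$ parameters for $V$, and
$|d|=2|u|+|l|$.

Suppose next that the nearest vertex is $[x_0]$. The path to $V$ begins with
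a vertex $[x_0,x_1-q(x_0)]$, where $q\in y^2\C[y]$, and continues with turns
$u$. The turns at $[x_0]$ between this vertex and the two neighbors on the
axis are
\[
   a=\deg q\;,\qquad b=\deg(p_0-q)\;,
\]
both at least $2$. So the polydegree of $g$ is \eqref{eq:core} with
$d'=(a,l_1,\dots,l_{m-1},b)$. Since $\deg p_0=l_m$, such a $q$ exists exactly
when at least two of $a,b,l_m$ equal their maximum. This is a core of kind
(ii). The possible $q$ have $\min(a,b)-1$ parameters, namely the coefficients
of degree at least $2$ of $q$ if $a\le b$, and of $p_0-q$ otherwise. Here
$|d|=2|u|+|l|+a+b-l_m$ and $l_m-|a-b|=\chi$.

In both cases, therefore, the number of parameters for $V$ is
\[
   \tfrac12\big(|d|-|l|+\chi-2\big)\;.
\]
The nontrivial reversible maps in $\G[d]$ are thus covered by finitely many
sets, one for each decomposition \eqref{eq:core}, core and label. Each set is
nonempty and has dimension
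\[
   (\dim F_\Lambda-2)+6+\tfrac12\big(|d|-|l|+\chi-2\big)\;.
\]
By \eqref{eq:top}, the largest of these numbers is \eqref{eq:dim}, and it is
attained by a label with $N=1$.

It remains to consider trivial maps. Such a map fixes the midpoint of the
geodesic from $o$ to $o\,g$, and carries the first half of this geodesic onto
the second. So $d$ is a palindrome, and the core $(d,2)$ has a mirror. A
reversible map has Jacobian $\pm1$ by \eqref{eq:rev}. We use this to bound
the dimension.

If $d$ has even length, the midpoint is an affine vertex with $|d|/2$
parameters. The maps of Jacobian $\pm1$ that fix it have five parameters. The
total is less than $6+|d|/2$, which is the value given by the core $(d,2)$.

If $d$ has odd length and middle entry $a$, the midpoint is an elementary
vertex with $(|d|-a)/2+1$ parameters. The elementary maps of degree $a$ and
Jacobian $\pm1$ have $a+3$ parameters. The total is $(|d|+a)/2+4$, while the
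core $(d,2)$ gives $(|d|+a)/2+5$. Hence trivial maps affect neither the
existence criterion nor the dimension.
\end{proof}

\section{Proof of Theorem \ref{thm:limit}}\label{sec:limit}

The idea is to count fixed points. If a reversor diverges, it must carry the
fixed points that remain bounded to fixed points that escape. This is
impossible when more than half of them remain bounded.

We need two facts, due over $\C$ to Friedland and Milnor \cite[Thm.~3.1]{FM}
and to Bedford and Smillie \cite{BS}. We recall short proofs that work in any
characteristic.

\begin{lem}\label{lem:facts}
Let $g$ be an automorphism of the plane over an algebraically closed field,
with $\lambda(g)\ge2$. Then $g$ has $\lambda(g)$ fixed points, counted with
multiplicity, and no iterate of $g$ preserves a curve.
\end{lem}

\begin{proof}
Jung's theorem holds over any field \cite{Kulk}. As in \cite{FM}, we may
therefore assume that $g$ is a composition of $m$ maps
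$(y,p_i(y)-\delta_ix)$, with $\lambda(g)=\prod l_i$. Its fixed points are
defined by the equations $p_i(x_i)=x_{i+1}+\delta_ix_{i-1}$, with $i$ taken
modulo $m$. The leading monomials $x_i^{l_i}$ are pairwise coprime, so these
equations form a Gr\"obner basis, and the quotient ring has dimension
$\prod l_i$.

The same recurrence, with $(x_0,x_1)=(x,y)$, defines polynomials $x_i$ such
that $x_i\circ g=x_{i+m}$. If an iterate preserves an irreducible curve, then
a further iterate fixes one of its places at infinity. The pole orders of the
$x_i$ at that place are periodic in $i$, and their maximum is positive. At an
index where the maximum is attained, $p_i(x_i)$ has a pole of higher order
than $x_{i+1}+\delta_ix_{i-1}$. This is a contradiction.
\end{proof}

\begin{prop}\label{prop:dvr}
Let $\cO$ be a complete discrete valuation ring, with algebraically closed
residue field and with fraction field $K$ of characteristic zero. Let $g$ be
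an automorphism of the plane over $\cO$, with reduction $g_0$. Suppose that
$\lambda(g_0)\ge2$ and $\lambda(g)<2\lambda(g_0)$. Then every reversor $R$ of
$g$ over $K$ is an automorphism over $\cO$, and its reduction reverses $g_0$.
\end{prop}

\begin{proof}
Let $\pi$ be a uniformizer. Reduction does not raise degrees, so
$\lambda(g)\ge\lambda(g_0)\ge2$. The coefficients of $g$ and $R$ lie in a
subfield that embeds in $\C$. Hence $R$ has finite order, by \cite{GM04} or
by the proof of \Prop{prop:pair}.

Let $\Phi$ be the scheme over $\cO$ defined by the two equations
$g(x,y)=(x,y)$. By \Lem{lem:facts}, its generic and special fibers are
finite, of lengths $\lambda(g)$ and $\lambda(g_0)$. At a point of the special
fiber, these two equations and $\pi$ form a system of parameters in a regular
local ring. They therefore form a regular sequence, and $\Phi$ is flat over
$\cO$. Since $\cO$ is complete, $\Phi$ is the disjoint union of a finite
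$\cO$-scheme and a scheme with empty special fiber \cite[18.5.11]{EGA}. The
finite part has rank $\lambda(g_0)$. So $g$ has fixed points over
$\overline K$, of total multiplicity $\lambda(g_0)$, whose coordinates are
integral over $\cO$.

The maps $g$ and $g^{-1}$ have the same fixed-point scheme. Hence $R$
permutes the fixed points of $g$ and preserves their multiplicities. As
$\lambda(g)<2\lambda(g_0)$, there is a fixed point $\omega$ such that both
$\omega$ and $R(\omega)$ have integral coordinates.

Write $R=(X,Y)$ and consider the domain
\[
   B=\cO[x,y,X,Y]\subset K[x,y]\;.
\]
Evaluation at $\omega$ maps $B$ into the integral closure of $\cO$ in
$\overline K$, so $\pi$ is not a unit of $B$. Thus
$S=\operatorname{Spec}B/\pi B$ is nonempty. By the principal ideal theorem
and the dimension formula, each component of $S$ has dimension two. The
generators $(x,y)$ and $(X,Y)$ embed $S$ in the product of two planes over
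the residue field. Since $Rg=g^{-1}R$, composition with $g$ is an
automorphism of $B$, and $S$ is invariant under $g_0\times g_0^{-1}$.

Let $S_0$ be a component of $S$. It is invariant under an iterate, so by
\Lem{lem:facts} each of its two projections is either constant or dominant.
They cannot both be constant.

Suppose that the first projection is dominant. If $X\notin\cO[x,y]$, there is
a $j\ge1$ such that $\pi^jX$ lies in $\cO[x,y]$ and has nonzero reduction.
This reduction vanishes on $S_0$, because $\pi^jX\in\pi B$. That contradicts
dominance. The same argument applies to $Y$, so $R$ has coefficients in
$\cO$. If instead the second projection is dominant, exchanging the two pairs
of generators shows that $R^{-1}$ has coefficients in $\cO$.

Since $R$ has finite order, each of $R$ and $R^{-1}$ is a positive power of
the other. So both have coefficients in $\cO$, and we can reduce the identity
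$gRg=R$ modulo $\pi$.
\end{proof}

\begin{proof}[Proof of \Th{thm:limit}]
Only finitely many polydegrees occur among the $g_j$. By \Sec{sec:dim}, after
passing to a subsequence, all the $g_j$ lie in the image of a single morphism
\[
   \Psi:U\to\G\;,\qquad \Psi=\varphi\,g_w\,\varphi^{-1}\;.
\]
Here a point of the variety $U$ consists of a point of one $P_\Lambda$ and
the parameters of $\varphi$. If the $g_j$ have involutory reversors, we take
$N=1$. The reversor $\varphi R_0\varphi^{-1}$ is also given by a morphism on
$U$.

The map $g_0$ lies in the closure of $\Psi(U)$. By the valuative description
of the closure of an image \cite[\S2.3]{Blanc}, there is a point of $U$ over
$K=\C((\pi))$ whose image $g$ has coefficients in $\cO=\C[[\pi]]$ and reduces
to $g_0$. The Jacobian of $g$ is a unit of $\cO$. After a translation that
makes $g$ fix the origin, its formal inverse therefore has coefficients in
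$\cO$. So $g$ is an automorphism over $\cO$.

The formulas that define $\Psi$ remain valid over $K$. They show that
$\lambda(g)=l_1\cdots l_m<2\lambda(g_0)$, and that $g$ has a reversor over
$K$, which is an involution if $N=1$. \Prop{prop:dvr} now gives the first two
assertions.

For the last assertion, let $p(y)=y^L+y+1$ with $L\ge3$, and put
\[
   g_\eta(x,y)=\big(y,\ x+p(y+\eta\,y^2)\big)\;.
\]
For $\eta\ne0$, this map has degree and dynamical degree $2L$. The polynomial
$y+\eta y^2$ is invariant under $y\to-\eta^{-1}-y$. Substitution then shows
that $g_\eta$ is reversed by the involution
\[
   (x,y)\to(-\eta^{-1}-y,\ -\eta^{-1}-x)\;.
\]
The limit $g_0$ has polydegree $(L)$ and Jacobian $-1$. Since $p$ is
centered, the polynomials in a chain for $g_0$ have the exponents $L$, $1$
and $0$. The only label that admits both $1$ and $0$ has $N=1$ and sign $+$.
The maps with that label have Jacobian $1$, by \eqref{eq:forms}. So $g_0$ is
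irreversible by \Th{thm:normal}.
\end{proof}

\begin{rem}
\Prop{prop:dvr} allows the residue characteristic to be positive. It
therefore applies also to the reduction modulo a prime of a map and a
reversor defined over a number field.
\end{rem}

\section{Conclusions}

The nontrivial reversible classes of a given polydegree form a closed set.
Its irreducible components are the families \eqref{eq:forms} with
nonredundant labels. Maps that need a reversor of order greater than two
occur only when all the degrees are odd, and they then give rise to
components of their own. The dimension of the set of reversible maps in
$\G[d]$ is given by \eqref{eq:dim}. Reversibility can be lost in a nontrivial
limit only if the dynamical degree is at least halved.

Several questions remain. We have worked over $\C$, and have not counted the
connected components of the real reversible locus. For $\G[d]$ we have found
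the dimension, but not which of the pieces in \Sec{sec:dim} lie in the
closures of others when their cores differ. Finally, the examples that attain
the bound in \Th{thm:limit} have Jacobian $-1$. Is the bound also attained by
maps of Jacobian one?

\end{document}
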